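\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\homo}{\operatorname{Hom}}

\begin{document}

\title[On the isomorphism problem for monoids with torsion]{On the integral isomorphism problem for \\ commutative monoids with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: isomorphism problem, monoid rings, cancellative monoids, Demazure roots, Cox rings.}

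\begin{abstract}
We prove that a finitely generated cancellative commutative monoid $S$ is determined, among all monoids, by its integral monoid ring $\ZZ[S]$. The monoid may have torsion and units, and it need not be saturated. The statement holds over an integral domain $\KK$ in place of $\ZZ$ if and only if no prime number is invertible in $\KK$. The proof makes an isomorphism linear in Cox coordinates and then diagonalizes it by means of Demazure roots. We also show that the result cannot be obtained one prime at a time: there are two non-isomorphic such monoids whose algebras are isomorphic over every local ring, and in particular over every field.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK$ be a commutative ring and let $S$ be a monoid. The monoid algebra $\KK[S]$ is the free $\KK$-module with basis $S$, endowed with the product that extends the operation of $S$. The isomorphism problem asks whether $S$ can be recovered from the $\KK$-algebra $\KK[S]$. We study it for \emph{fine} monoids, i.e., for monoids that are finitely generated, commutative and cancellative. These are the finitely generated submonoids of abelian groups. We refer to \cite{Gil84,BG09} for background.

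The problem has classical answers for two kinds of fine monoids. The first kind are the groups. Higman proved that a finite abelian group is determined by its integral group ring \cite{Hig40}, and May extended this to all abelian groups \cite{May69}. For finite abelian groups the rational group algebra is already enough, by a theorem of Perlis and Walker \cite{PW50}. The second kind are the affine monoids, i.e., those that embed in a torsion-free group. Their algebras are the coordinate rings of affine toric varieties. After earlier work of Demushkin \cite{Dem82}, Gubeladze gave a positive answer for them over arbitrary coefficient rings \cite{Gub98}. His theorem covers in particular saturated monoids, and monoids without non-trivial units when the isomorphism respects the augmentations. Its proof rests on the conjugacy of maximal tori. For normal toric varieties, Berchtold found another approach, which lifts isomorphisms to Cox rings \cite{Ber03}.

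As far as we know, the problem has remained open for general fine monoids. It does not reduce to the two cases above, since a fine monoid that is not saturated is rarely the direct sum of a finite group and an affine monoid. Moreover, the torus acting on $\KK[S]$ does not detect the torsion part of the grading.

In this paper we settle the integral problem for all fine monoids. We prove that if $S$ is fine and $S'$ is any monoid with $\ZZ[S]\simeq\ZZ[S']$, then $S\simeq S'$. More precisely, an integral domain can replace $\ZZ$ in this statement if and only if no prime number is invertible in it, see Theorem~\ref{main}. In particular, the statement is false over $\QQ$, although the theorems of Perlis--Walker and Gubeladze both hold there. In fact, even all fields taken together do not suffice. In Theorem~\ref{local} we construct two non-isomorphic fine monoids whose algebras are isomorphic over $\ZZ[1/2]$ and over $\ZZ[1/3]$, and hence over every local ring. This is a commutative counterpart of Dade's pair of finite groups with the same group algebra over every field \cite{Dad71}.

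Our proof starts from the lifting of isomorphisms to Cox rings \cite{Cox95,Ber03,AG10}, which we use to replace a given isomorphism by a linear one. In place of the conjugacy of tori we then use the conjugacy of idempotents in a matrix algebra over a semilocal ring. This algebra is built from the Demazure roots of the monoid, in the generality in which D\'iaz and Liendo defined them \cite{DL24}. The result is an isomorphism that is diagonal up to units of a localized group ring, and a logarithmic derivative turns these units into group elements.

\medskip

Section~\ref{sec1} contains the facts we need on fine monoids, group rings and Cox coordinates. In Section~\ref{sec2} we reduce the problem to graded isomorphisms, and in Section~\ref{sec3} we diagonalize them. The counterexamples and the proof of the main theorem are in Section~\ref{sec4}.

\section{Preliminaries}\label{sec1}

In Sections~\ref{sec1}, \ref{sec2} and \ref{sec3}, $\KK$ is an integral domain in which no prime number is invertible, and $K$ is its field of fractions. Thus $\KK$ has characteristic zero and $\KK\cap\QQ=\ZZ$.

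\subsection{Fine monoids}\label{sec:fine}

Let $S$ be a fine monoid, written additively. Let $M$ be its group of differences, $T$ the torsion subgroup of $M$, and $S^\times$ the group of units of $S$. We write $\chi^m$ for the basis element of $\KK[M]$ attached to $m\in M$. For any subset $X\subset M$, we write $\KK[X]$ for the span of the $\chi^m$ with $m\in X$.

The saturation $S^{\sat}$ consists of the elements of $M$ that have a positive multiple in $S$. Its group of units $U$ contains $T$. We have $S\cap U=S^\times$, and this subgroup has finite index in $U$. Since $M/U$ is torsion-free, we can fix a splitting
$$M=U\oplus L,\qquad S^{\sat}=U\oplus P,$$
where $P$ is the monoid of lattice points of a strongly convex full-dimensional rational cone in $L\otimes\QQ$. The primitive linear forms that define the facets of this cone give an embedding $L\hookrightarrow\ZZ^n$, which we treat as an inclusion. Then
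$$P=L\cap\ZZ^n_{\geq0}\qquad\mbox{and}\qquad S\subset U\oplus\ZZ^n_{\geq0}\,.$$
We let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$. For $m\in U\oplus\ZZ^n$ we denote its coordinates in $\ZZ^n$ by $m_1,\dots,m_n$. The \emph{degree} of $m$ is $|m|=m_1+\dots+m_n$. It defines a grading of $\KK[S]$ whose part of degree zero is $\KK[S^\times]$. We denote the ideal of elements without degree zero component by $\KK[S]_+$.

For a second fine monoid $S'$ we use the same symbols with a prime.

\subsection{Units of monoid algebras}

The next lemma is classical. Part $(ii)$ is due to Higman \cite{Hig40}, and the trace argument for general coefficients goes back to Saksonov \cite{Sak71}.

\begin{lemma}\label{units}
Let $S$ be a fine monoid and write $U=T\oplus U_0$ with $U_0$ free.
\begin{enumerate}[$(i)$]
\item Every unit of $\KK[S]$ belongs to $\KK[S^\times]$.
\item Every unit of finite order of $\KK[T]$ has the form $\zeta\chi^t$ with $\zeta\in\KK^\times$ and $t\in T$.
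\item Every unit of $\KK[U]$ has the form $\gamma\chi^u$ with $\gamma\in\KK[T]^\times$ and $u\in U_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo any prime ideal of $\KK[U]$, the ring $\KK[U][P]$ becomes a non-negatively graded domain, whose units have degree zero. Since $\KK[U]$ is reduced, $(i)$ follows.

Let $b\in\KK[T]$ have finite order. After multiplying by a monomial, we may assume that the coefficient of $\chi^0$ in $b$ is non-zero. Let $N$ be the order of $b$. The coefficient of $\chi^0$ in $b^j$ is $a_j=|T|^{-1}\sum_\eta\eta(b)^j\in\KK$, where $\eta$ runs over the characters of $T$ with values in an algebraic closure of $K$. The $\eta(b)$ are $N$th roots of unity. Hence the product of the $a_j$ over $j\in(\ZZ/N\ZZ)^\times$ is the norm of $a_1$ from the $N$th cyclotomic field to $\QQ$, and so it is a non-zero element of $\KK\cap\QQ=\ZZ$. Each $a_j$ has complex absolute value at most one, so $|a_1|=1$. Thus all the $\eta(b)$ are equal and $b$ is a scalar. This proves $(ii)$.

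If $b\in\KK[T]$ is idempotent and multiplication by $b$ has rank $d$, then the coefficient of $\chi^0$ in $b$ is $d/|T|\in\KK\cap\QQ$. So $b$ is $0$ or $1$, and $\spec\KK[T]$ is connected. Let now $\sum_{u\in U_0}b_u\chi^u$ be a unit, with $b_u\in\KK[T]$. At each prime ideal of $\KK[T]$ exactly one $b_u$ does not vanish. By connectedness it is always the same one. The others are nilpotent, hence zero, which gives $(iii)$.
\end{proof}

\subsection{Homogeneous derivations}\label{sec:der}

Every $\KK$-derivation of $\KK[S]$ is a finite sum of derivations that are homogeneous for the $M$-grading, compare \cite[Proposition~2.1]{DL24}. Indeed, the Leibniz rule holds degree by degree, and only finitely many components are non-zero on a finite set of generators. A homogeneous derivation of degree $\alpha\in M$ has the form
$$\chi^m\mapsto\lambda(m)\chi^{m+\alpha},$$
where $\lambda\colon S\to\KK$ is additive and $m+\alpha\in S$ whenever $\lambda(m)\neq0$.

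\subsection{Cox coordinates}

For a commutative ring $A$, the inclusion $P\subset\ZZ_{\geq0}^n$ embeds $A[P]$ in $A[x]=A[x_1,\dots,x_n]$. This polynomial ring is graded by $\ZZ^n/L$. We call its homogeneous elements \emph{pure}, and we call the corresponding element of $\ZZ^n/L$ their \emph{class}. The elements of class zero form $A[P]$. We will use the following fact.
\begin{equation}\label{coprime}
\mbox{Every class contains finitely many monomials without a common factor.}
\end{equation}
Indeed, the $i$th coordinate maps $L$ onto $\ZZ$, and $P$ contains an element whose $i$th coordinate is zero and whose other coordinates are positive. So every class contains a monomial not divisible by $x_i$.

The next lemma is a version of the lifting results in \cite{Cox95,Ber03}. We need it in every characteristic, so we give a proof. It uses divisor theories, as in \cite{AG10}.

\begin{lemma}\label{cox}
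Let $F$ be an algebraically closed field. Every isomorphism of $F$-algebras $\varphi\colon F[P]\to F[P']$ extends to an isomorphism $\widehat\varphi\colon F[x_1,\dots,x_n]\to F[y_1,\dots,y_{n'}]$ such that each $f_i=\widehat\varphi(x_i)$ is pure. In particular $n=n'$. If $\varphi(F[P]_+)=F[P']_+$, then the $f_i$ have no constant term. If $\varphi$ preserves degrees, then the $f_i$ are linear forms.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the multiplicative monoid of non-zero pure polynomials in $F[x]$ modulo scalars, and let $\mathcal H_0$ be the submonoid of those of class zero. If a quotient of two pure polynomials is a polynomial, then it is pure. So divisibility has the same meaning in $\mathcal H_0$, in $\mathcal H$ and in $F[x]$.

Let $h$ be the least common multiple of two pure polynomials. The ideal $(h)$ is $\ZZ^n/L$-graded, so each pure component of $h$ is a multiple of $h$. Comparing total degrees shows that $h$ is pure. Hence greatest common divisors exist in $\mathcal H$. Since chains of proper divisors are finite, $\mathcal H$ is a free commutative monoid. By \eqref{coprime}, every element of $\mathcal H$ is the greatest common divisor of finitely many elements of $\mathcal H_0$. These properties say that $\mathcal H_0\subset\mathcal H$ is a divisor theory. A divisor theory of a monoid is unique up to isomorphism \cite[Theorem~2.4.7]{GH06}. Therefore the isomorphism $\mathcal H_0\to\mathcal H_0'$ induced by $\varphi$ extends to an isomorphism $\delta\colon\mathcal H\to\mathcal H'$.

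Let $f_i$ represent $\delta(x_i)$. Then $\varphi(x^m)=c(m)f_1^{m_1}\cdots f_n^{m_n}$ for a homomorphism $c\colon P\to F^\times$. As $F^\times$ is divisible, $c$ extends to $\ZZ^n$, so we can rescale the $f_i$ to obtain $c=1$. The homomorphism $\widehat\varphi$ given by $x_i\mapsto f_i$ then extends $\varphi$. Let $h$ be pure and let $\mu$ be a monomial of the opposite class. The equality $\widehat\varphi(h)\widehat\varphi(\mu)=\varphi(h\mu)$ shows that $\widehat\varphi(h)$ represents $\delta(h)$. Hence $\widehat\varphi$ is surjective and $n\geq n'$. By symmetry $n=n'$, and so $\widehat\varphi$ is an isomorphism.

If $f_i$ has a constant term, then it has class zero. In this case $x_i\in F[P]_+$ and $\varphi(x_i)=f_i\notin F[P']_+$. Finally, assume that $\varphi$ preserves degrees. Then $f_i$ divides the form $\varphi(x^m)$ for any $m\in P$ with $m_i>0$, so $f_i$ is a form. It is linear because the Jacobian of $\widehat\varphi$ does not vanish at the origin.
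\end{proof}

\section{Reduction to graded isomorphisms}\label{sec2}

The aim of this section is Proposition~\ref{graded}, which replaces an arbitrary isomorphism by one that preserves degrees. We first show that the algebra detects whether a monoid is fine.

\begin{lemma}\label{fine}
Let $S$ be a fine monoid and let $S'$ be any monoid. If $\KK[S]\simeq\KK[S']$, then $S'$ is fine.
\end{lemma}

\begin{proof}
The monoid $S'$ is commutative, and it is generated by the supports of finitely many generators of the algebra. To prove that it is cancellative, we may replace $\KK$ by its integral closure in an algebraic closure of $K$. No prime number is invertible in this ring.

Let $f\in\KK[S]$ correspond to $\chi^{m'}$, where $m'$ is the sum of a finite set of generators of $S'$. It is enough to show that $f$ is not a zero divisor. The ring $\KK[S][1/f]$ is isomorphic to the algebra of the Grothendieck group of $S'$. Hence its quotient by any minimal prime is a Laurent polynomial ring over $\KK$.

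Write $M=T\oplus M_0$ and let $S_0$ be the projection of $S$ to $M_0$. Each character $\eta\colon T\to\KK^\times$ induces a surjection $\eta\colon\KK[S]\to\KK[S_0]$. The kernels of these maps are the minimal primes of the reduced ring $\KK[S]$. Assume that $\eta(f)\neq0$. Then $\KK[S_0][1/\eta(f)]$ is a Laurent polynomial ring, so $\eta(f)$ is non-zero modulo every maximal ideal $\mathfrak m$ of $\KK$. Let $\eta'$ be a character such that the order of $\eta'/\eta$ is a power of a prime $p$, and choose $\mathfrak m$ containing $p$. Then $\eta'\equiv\eta$ modulo $\mathfrak m$, and so $\eta'(f)\neq0$.

Since $f\neq0$ and the characters of prime power order generate the character group, we get $\eta(f)\neq0$ for all $\eta$. Thus $f$ is not a zero divisor.
\end{proof}

From now on $S$ and $S'$ are fine. If $T\neq0$, the ring $\KK[S^{\sat}]$ is not normal. Nevertheless, it is determined by $\KK[S]$.

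\begin{lemma}\label{saturation}
Every isomorphism $\KK[S]\to\KK[S']$ extends to an isomorphism $\KK[S^{\sat}]\to\KK[S'^{\sat}]$.
\end{lemma}

\begin{proof}
Since $K[T]$ is a product of fields, $K[S^{\sat}]$ is a product of normal domains. It is therefore the integral closure of $K[S]$ in its total ring of fractions, and the isomorphism extends to it.

Call $f\in\KK[S]$ primitive if it is not a zero divisor on $\KK[S]/a\KK[S]$ for any $a\in\KK$. Monomials are primitive because $S$ is cancellative. It suffices to show that
$$\KK[S^{\sat}]=\{h\in K[S^{\sat}]\mid hf\in\KK[S]\mbox{ for some primitive }f\}\,.$$
If $h\in\KK[S^{\sat}]$, a suitable monomial $f$ will do. Conversely, let $hf\in\KK[S]$ with $f$ primitive. Choose $a\in\KK\setminus\{0\}$ and $m\in S$ with $ah\chi^m\in\KK[S]$. Then $(ah\chi^m)f\in a\KK[S]$, so $ah\chi^m\in a\KK[S]$. Hence the coefficients of $h$ belong to $\KK$.
\end{proof}

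An isomorphism need not preserve the ideal $\KK[S]_+$. The next lemma will show that this is due only to translations along summands $\ZZ_{\geq0}$. The splitting argument in its proof is a variant of those in \cite[Theorem~3.11 and Lemma~4.2]{DL24}.

\begin{lemma}\label{stable}
Write $S=S_0\oplus\ZZ^r_{\geq0}$, where $S_0$ has no direct summand isomorphic to $\ZZ_{\geq0}$. Then the ideal $I\subset\KK[S]$ generated by the $\chi^m$ with $m\in S_0\setminus S^\times$ is stable under every $\KK$-derivation.
\end{lemma}

\begin{proof}
By Section~\ref{sec:der}, it is enough to consider a derivation $\chi^m\mapsto\lambda(m)\chi^{m+\alpha}$. Assume that it does not preserve $I$. Then there is $m\in S_0\setminus S^\times$ with $\lambda(m)\neq0$ and $m+\alpha_0\in S^\times$, where $\alpha_0$ is the component of $\alpha$ in the group generated by $S_0$.

If $m'\in S_0$ and $\lambda(m')\neq0$, then $m'+\alpha_0\in S_0$, and hence $m'-m\in S_0$. As $|m|>0$, we cannot keep subtracting $m$ forever. So for every $m'\in S_0$ there is $j\geq0$ such that $m'-jm$ belongs to $S_1=S_0\cap\lambda^{-1}(0)$. This $j$ is unique, because $\lambda(m')=j\lambda(m)$. We obtain $S_0=S_1\oplus\ZZ_{\geq0}m$, a contradiction.
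\end{proof}

\begin{proposition}\label{graded}
If $\KK[S]\simeq\KK[S']$, then there is an isomorphism $\varphi\colon\KK[S^{\sat}]\to\KK[S'^{\sat}]$ that preserves degrees and maps $\KK[S]$ onto $\KK[S']$.
\end{proposition}

\begin{proof}
Let $\varphi\colon\KK[S]\to\KK[S']$ be an isomorphism. By Lemma~\ref{units}$(i)$, it maps $\KK[S^\times]$ onto $\KK[S'^\times]$. Let $S_0$ and $I$ be as in Lemma~\ref{stable}. The ideal $\varphi(I)$ is stable under the derivation $\partial\colon\chi^m\mapsto|m|\chi^m$. Let $f=f_0+\dots+f_d\in\varphi(I)$, with $f_j$ of degree $j$. Then
$$d!\,f_0=\prod_{j=1}^d(j-\partial)f\ \in\ \varphi(I)\cap\KK[S'^\times]=\varphi(I\cap\KK[S^\times])=0\,.$$
Hence $\varphi(I)\subset\KK[S']_+$.

Write $\KK[S]=\KK[S_0][z_1,\dots,z_r]$, and let $a_i\in\KK[S^\times]$ be such that $\varphi(a_i)$ is the degree zero component of $\varphi(z_i)$. We precompose $\varphi$ with the $\KK[S_0]$-automorphism $z_i\mapsto z_i-a_i$. Then $\varphi$ maps $\KK[S]_+=I+(z_1,\dots,z_r)$ into $\KK[S']_+$. It maps it onto $\KK[S']_+$, since $\varphi(\KK[S^\times])=\KK[S'^\times]$.

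Now extend $\varphi$ by Lemma~\ref{saturation}. It maps $\KK[U]$ onto $\KK[U']$ by Lemma~\ref{units}$(i)$. It also maps $\KK[S^{\sat}]_+$ onto $\KK[S'^{\sat}]_+$, because these are the radicals of the ideals generated by $\KK[S]_+$ and $\KK[S']_+$. So for every homomorphism from $\KK[U']$ to an algebraically closed field $F$, base change gives an isomorphism $F[P]\to F[P']$ that maps $F[P]_+$ onto $F[P']_+$. By Lemma~\ref{cox}, the image of $\chi^m$ in $F[P']$ has no term of degree less than $|m|$. As $\KK[U']$ is reduced, the same holds for $\varphi(\chi^m)$ itself.

This also applies to $\varphi^{-1}$. Hence $\varphi$ identifies the descending filtrations by degree, both on $\KK[S^{\sat}]$ and on $\KK[S]$. The associated graded map is the required isomorphism.
\end{proof}

\section{Demazure roots and diagonalization of graded isomorphisms}\label{sec3}

In this section $\varphi$ is an isomorphism as in Proposition~\ref{graded}. In particular $\varphi(\KK[U])=\KK[U']$, and $n=n'$ by Lemma~\ref{cox}. We show that $\varphi$ can be made diagonal after a localization that keeps finitely many primes at once.

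\subsection{A semilocal ring of coefficients}

Fix an integer $q\geq2$ divisible by $|T|$, $|T'|$, $[U:S^\times]$ and $[U':S'^\times]$. The group $Z=qU'$ is free and contained in $S'^\times$, and $Q=U'/Z$ is finite. For each prime $p$ dividing $q$, choose a maximal ideal $\mathfrak m_p$ of $\KK$ containing $p$. Let $R$ be the localization of $\KK[Z]$ at the complement of the union of the prime ideals $\mathfrak m_p\KK[Z]$. It is a semilocal domain in which no prime divisor of $q$ is invertible.

For a subset $X\subset U'\oplus\ZZ^n$ stable under translation by $Z$, we put
$$R\{X\}=R\otimes_{\KK[Z]}\KK[X]\,.$$
This is a free $R$-module with one basis element for each element of $X/Z$. The \emph{support} of an element $b$ is the smallest such $X$ with $b\in R\{X\}$. We let $C=R\{U'\}$, which is a localization of $\KK[U']$. For $b\in C$ and $Z$-stable subsets $X,Y\subset U'$, multiplication by monomials shows that
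\begin{equation}\label{support}
bR\{X\}\subset R\{Y\}\quad\mbox{implies}\quad\supp(b)+X\subset Y\,.
\end{equation}

\begin{lemma}\label{semilocal}
Let $H$ be a subgroup with $Z\subset H\subset U'$. Then $R\{H\}$ is reduced, and every finitely generated projective $R\{H\}$-module is free.
\end{lemma}

\begin{proof}
The ring $R\{H\}$ is a localization of $\KK[H]$, so it is reduced. It is finite over $R$, so it is semilocal. It remains to check that $C$ has no non-trivial idempotent $b$. If multiplication by $b$ has rank $d$ over $R$, then taking traces shows that the component of $b$ in $R=R\{Z\}$ is $d/|Q|$. No prime divisor of $|Q|$ is invertible in $R$, so $d=0$ or $d=|Q|$.
\end{proof}

The next lemma adapts the classical retraction of the units of an integral abelian group ring onto the group.

\begin{lemma}\label{dlog}
There is a group homomorphism $\ell\colon C^\times\to Q$ with the following property. If the support of $b\in C^\times$ is contained in a coset $u+H$ of a subgroup $H\supset Z$, then $\ell(b)\in(u+H)/Z$. In particular, $\ell(a\chi^u)=u+Z$ for $a\in R^\times$.
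\end{lemma}

\begin{proof}
The element $1$ has additive order $q$ in $C/qC$, since $j/q\notin R$ for $0<j<q$. The ring $\ZZ/q\ZZ$ is self-injective, so there is an additive map $\pi\colon C\to\ZZ/q\ZZ$ with $\pi(1)=1$. The $Q$-grading of $C$ defines a derivation
$$d\colon C\to C\otimes_\ZZ Q,\qquad d(a\chi^u)=a\chi^u\otimes(u+Z)\quad\mbox{for }a\in R\,.$$
Put $\ell(b)=(\pi\otimes\mathrm{id})(b^{-1}db)\in\ZZ/q\ZZ\otimes Q=Q$. This is a homomorphism by the Leibniz rule, and $\ell(\chi^u)=u+Z$. If a unit $b$ of $C$ belongs to $R\{H\}$, then so does $b^{-1}$, as one sees from the grading by $U'/H$. In this case $\ell(b)\in H/Z$, and the lemma follows.
\end{proof}

We now regard $\varphi$ as a map to $C[P']\subset C[y_1,\dots,y_n]$. Let $V=Cy_1\oplus\dots\oplus Cy_n$ be the module of linear forms.

\begin{lemma}\label{linear}
There is a basis $f_1,\dots,f_n$ of $V$ such that $\varphi(\chi^m)\in C^\times f_1^{m_1}\cdots f_n^{m_n}$ for all $m\in P$.
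\end{lemma}

\begin{proof}
The $\varphi(\chi^m)$ with $m\in P$ form a $C$-basis of $C[P']$. Let $\mathfrak q_i$ be the span of those with $m_i>0$. For each class $\alpha$ of a variable $y_j$, choose by \eqref{coprime} a finite set of monomials $\mu$ of class $-\alpha$ without a common factor. Write $v_\alpha$ for the component of class $\alpha$ of $v\in V$, and consider the map of free $C$-modules
$$\beta_i\colon V\to\bigoplus_{\alpha,\mu}C[P']/\mathfrak q_i,\qquad v\mapsto(\mu v_\alpha)_{\alpha,\mu}\,.$$

Let $F$ be an algebraic closure of the residue field at a prime ideal of $C$. By Lemma~\ref{cox}, the induced isomorphism $F[P]\to F[P']$ is given by linearly independent pure linear forms $f_1^F,\dots,f_n^F$. The span of the image of $\mathfrak q_i$ is $f_i^FF[y]\cap F[P']$. The prime polynomial $f_i^F$ divides $\mu v_\alpha$ for all the chosen $\mu$ if and only if it divides $v_\alpha$. Hence the kernel of $\beta_i\otimes F$ is the line $Ff_i^F$.

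So $\beta_i$ has rank $n-1$ at every prime ideal. Since $C$ is reduced, the minors of size $n$ of $\beta_i$ vanish, while those of size $n-1$ generate the unit ideal. Therefore $\ker\beta_i$ is a direct summand of $V$ of rank one whose formation commutes with base change. By Lemma~\ref{semilocal} it has a generator $f_i$, which specializes to a non-zero multiple of $f_i^F$ for every $F$. Thus the $f_i$ form a basis of $V$.

Finally, expand $\varphi(\chi^m)$ in the monomials in $f_1,\dots,f_n$. The coefficient of $f_1^{m_1}\cdots f_n^{m_n}$ vanishes at no prime ideal, so it is a unit. The other coefficients vanish at all prime ideals, so they are zero.
\end{proof}

\subsection{The algebra of linear Demazure roots}

\begin{definition}
For $1\leq j,l\leq n$ we let
$$D_{jl}=\{u\in U'\mid m+u-e_j+e_l\in S'\mbox{ for all }m\in S'\mbox{ with }m_j>0\}\,.$$
For $a\in\operatorname{End}_C(V)$ write $a(y_j)=\sum_la_{jl}y_l$. We let $\mathcal A$ be the set of those $a$ with $a_{jl}\in R\{D_{jl}\}$ for all $j$ and $l$.
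\end{definition}

For $j\neq l$, the elements $u-e_j+e_l$ with $u\in D_{jl}$ are Demazure roots of $S'$ in the sense of \cite[Definition~3.1]{DL24}. The sets $D_{jl}$ are $Z$-stable. They satisfy $0\in D_{jj}$ and $D_{ij}+D_{jl}\subset D_{il}$, so $\mathcal A$ is an $R$-algebra. It is an analogue of the algebra of graded endomorphisms that Cox uses for complete toric varieties \cite{Cox95}.

Each $D_{jj}$ is a submonoid of $U'$ that contains a subgroup of finite index, so it is a subgroup. The condition $D_{jl}\neq\emptyset$ defines a preorder on $\{1,\dots,n\}$, whose equivalence classes we call \emph{blocks}. Let $j$ and $l$ lie in the same block $B$, and take $u\in D_{jl}$ and $v\in D_{lj}$. Then $-u=v-(u+v)\in D_{lj}$, and it follows that
$$D_{jl}=u+D_{jj}=u+D_{ll}\,.$$
So the group $H_B=D_{jj}$ depends only on $B$. The elements of $\mathcal A$ with zero diagonal blocks form a nilpotent ideal $J$. Rescaling the $y_j$ by monomials, we obtain
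\begin{equation}\label{blocks}
\mathcal A/J\simeq\prod_B\operatorname{Mat}_{|B|}(R\{H_B\})\,.
\end{equation}

For $a\in\operatorname{End}_C(V)$, we let $\partial_a$ be the $C$-derivation and $\widehat a$ the $C$-algebra endomorphism of $C[y]$ that extend $a$.

\begin{lemma}\label{roots}
\begin{enumerate}[$(i)$]
\item If $a\in\mathcal A$, then $\widehat a$ maps $R\{S'\}$ into itself.
\item If $a\in\operatorname{End}_C(V)$ is idempotent and $\partial_a$ maps $R\{S'\}$ into itself, then $a\in\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\in S'$ and write $\chi^m=\chi^uy_{j_1}\cdots y_{j_d}$. If $a\in\mathcal A$, then $\widehat a(\chi^m)$ is an $R$-linear combination of monomials obtained by replacing each factor $y_j$ by some $\chi^vy_l$ with $v\in D_{jl}$. If we make these replacements one at a time, we never leave $S'$. This proves $(i)$.

Let $\mathfrak g$ be the Lie algebra of all $a\in\operatorname{End}_C(V)$ such that $\partial_a$ preserves $R\{S'\}$. We have
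$$\partial_a(\chi^m)=\sum_{j,l}m_ja_{jl}\chi^{m-e_j+e_l},$$
so $\mathcal A\subset\mathfrak g$. The vectors $e_l-e_j$ with $j\neq l$ are non-zero and distinct, and the characteristic is zero. Hence
\begin{equation}\label{offdiag}
a_{jl}\in R\{D_{jl}\}\quad\mbox{for all }a\in\mathfrak g\mbox{ and }j\neq l\,.
\end{equation}

Let now $a\in\mathfrak g$ be idempotent. Only its diagonal entries remain to be checked. By \eqref{offdiag}, its diagonal part $a^\circ$ belongs to $\mathfrak g$. Let $j\neq l$ lie in a block $B$ and let $u\in D_{jl}$. Let $b\in\mathcal A$ have $b_{jl}=\chi^u$ as its only non-zero entry. Applying \eqref{offdiag} to $[a^\circ,b]$ gives $(a_{jj}-a_{ll})\chi^u\in R\{D_{jl}\}$, that is,
$$a_{jj}-a_{ll}\in R\{H_B\}\,.$$
Again by \eqref{offdiag}, the matrix $a$ is block triangular. So its diagonal blocks are idempotent, and their traces are integers by Lemma~\ref{semilocal}. We conclude that
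$$|B|\,a_{jj}=\sum_{l\in B}a_{ll}+\sum_{l\in B}(a_{jj}-a_{ll})\in R\{H_B\}\,.$$
Multiplication by $|B|$ does not change supports, so $a_{jj}\in R\{H_B\}$.
\end{proof}

\begin{proposition}\label{diagonal}
After renumbering the variables $y_j$, there is a $\KK$-algebra homomorphism $\theta\colon\KK[S^{\sat}]\to C[y]$ with the following properties.
\begin{enumerate}[$(i)$]
\item The maps $\theta$ and $\varphi$ agree on $\KK[U]$.
\item There is a homomorphism $c\colon L\to C^\times$ with $\theta(\chi^m)=c(m)y^m$ for all $m\in P$.
\item The $R$-span of $\theta(\KK[S])$ is $R\{S'\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi_1,\dots,\pi_n$ be the projections of $V$ attached to the basis $f_1,\dots,f_n$ of Lemma~\ref{linear}. Let $\varepsilon_1,\dots,\varepsilon_n\in\mathcal A$ be those attached to $y_1,\dots,y_n$. We have $\partial_{\pi_i}\varphi(\chi^m)=m_i\varphi(\chi^m)$ for $m\in S$, and these elements $\varphi(\chi^m)$ span $R\{S'\}$ over $R$. So $\pi_i\in\mathcal A$ by Lemma~\ref{roots}$(ii)$.

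Each $\pi_i$ has trace one. Hence its class in \eqref{blocks} is an idempotent of rank one in a single factor, and the image of this idempotent is free by Lemma~\ref{semilocal}. The $\pi_i$ are orthogonal and their sum is $1$. Therefore, after renumbering, there is $a_0\in\mathcal A$ that is invertible modulo $J$ and satisfies $\pi_ia_0\equiv a_0\varepsilon_i$ modulo $J$ for all $i$. Put
$$a=\sum_i\pi_ia_0\varepsilon_i\,.$$
Then $a\equiv a_0$ modulo the nilpotent ideal $J$, so $a$ is a unit of $\mathcal A$. Moreover $\pi_ia=a\varepsilon_i$, which gives $a^{-1}(f_i)\in C^\times y_i$. By Lemma~\ref{roots}$(i)$, applied to $a$ and to $a^{-1}$, the map $\widehat a$ restricts to an automorphism of $R\{S'\}$. So $\theta=\widehat a^{-1}\circ\varphi$ has the required properties.
\end{proof}

\section{The isomorphism problem for fine monoids}\label{sec4}

We can now state our main result.

\begin{theorem}\label{main}
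For an integral domain $\KK$, the following conditions are equivalent.
\begin{enumerate}[$(i)$]
\item No prime number is invertible in $\KK$.
\item If $S$ is a fine monoid and $S'$ is a monoid such that $\KK[S]\simeq\KK[S']$ as $\KK$-algebras, then $S\simeq S'$.
\end{enumerate}
In particular, every fine monoid is determined by the ring $\ZZ[S]$.
\end{theorem}

The hypothesis that $S$ is cancellative cannot be dropped.

\begin{example}
Let $S=\{0,1,2,3\}$ and $S'=\{0,1\}^2$, with the maximum and the componentwise maximum as operations. These monoids are not isomorphic, since only in $S$ is the sum of two elements always one of them. Both $\ZZ[S]$ and $\ZZ[S']$ are isomorphic to $\ZZ^4$.
\end{example}

We first construct the monoids that show the necessity of $(i)$. For a finite abelian group $T$ and a subgroup $H$, we let
$$S(T,H)=(\{0\}\times H)\cup(\ZZ_{>0}\times T)\subset\ZZ\oplus T\,.$$
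This is a fine monoid with torsion group $T$ and unit group $H$. For any commutative ring $A$ we have
\begin{equation}\label{pinched}
A[S(T,H)]=A[H]+zA[T][z]\subset A[T][z]\,.
\end{equation}
For an abelian group $G$, we write ${}_dG$ for the subgroup killed by $d$. For a fine monoid $S$ with torsion group $T$ and a prime $p$, we define
$$\iota_p(S)=|S^\times\cap{}_pT\cap pT|\,.$$
This invariant is multiplicative on direct sums.

\begin{lemma}\label{pair}
For every prime $p$ there are a finite abelian $p$-group $T_p$ and isomorphic subgroups $H_p,H_p'\subset T_p$ with the following properties.
\begin{enumerate}[$(i)$]
\item Some automorphism of the ring $\ZZ[1/p][T_p]$ maps $\ZZ[1/p][H_p]$ onto $\ZZ[1/p][H'_p]$.
\item We have $\iota_p(S(T_p,H_p))=p$ and $\iota_p(S(T_p,H'_p))=p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two subgroups of type $(2,1)$ and cotype $(2,1)$ in a group of type $(3,2,1)$, a configuration familiar from the theory of Hall polynomials \cite[Chapter~II]{Mac95}. Let
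$$X=\ZZ/p\ZZ\oplus\ZZ/p^2\ZZ\oplus\ZZ/p^3\ZZ,\quad Y=\langle(0,1,0),(0,0,p^2)\rangle,\quad Y'=\langle(1,0,p),(0,p,0)\rangle\,.$$
Then $Y\simeq Y'$, and $Y\cap pX=Y'\cap pX=\langle(0,p,0),(0,0,p^2)\rangle$. Let $\zeta$ be a primitive root of unity of order $p^3$. We let $T_p=\homo(X,\langle\zeta\rangle)$, and we let $H_p$ and $H_p'$ be the annihilators of $Y$ and $Y'$.

By duality, $\iota_p(S(T_p,H_p))$ is the index of $Y+pX+{}_pX$ in $X$, and likewise for $Y'$. The subgroup $pX+{}_pX$ is generated by $(1,0,0)$, $(0,p,0)$ and $(0,0,p)$. It has index $p^2$ and contains $Y'$, while its sum with $Y$ has index $p$. This proves $(ii)$.

Let $\Gamma=(\ZZ/p^3\ZZ)^\times$ act on $X$ by multiplication and on $\ZZ[1/p,\zeta]$ as the Galois group. The Fourier transform identifies $\ZZ[1/p][T_p]$ with the ring of $\Gamma$-equivariant functions $X\to\ZZ[1/p,\zeta]$. It identifies $\ZZ[1/p][H_p]$ with the subring of functions that are constant on the cosets of $Y$. So for $(i)$ it suffices to find a $\Gamma$-equivariant permutation of $X$ that sends the cosets of $Y$ to the cosets of $Y'$.

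We say that a coset of $Y$ has type $(a,b)$ if it has order $p^a$ in $X/Y$ and the smallest order of its elements is $p^b$. The number of cosets whose type is componentwise at most $(a,b)$ is
$$\frac{|\{x\in{}_{p^b}X\mid p^ax\in Y\}|}{|{}_{p^b}Y|}\,.$$
This number is $1$ for $a=0$. For $a\geq1$ the numerator depends only on $Y\cap pX$. Hence $Y$ and $Y'$ have the same number of cosets of each type. In particular $X/Y\simeq X/Y'$, and so $H_p\simeq H_p'$.

The stabilizer in $\Gamma$ of an element or a coset of order $p^c$ is $\Gamma_c=\{j\mid j\equiv1\bmod p^c\}$. So there is a $\Gamma$-equivariant bijection $X/Y\to X/Y'$ that preserves types. A coset of type $(a,b)$ contains $|{}_{p^c}Y|=|{}_{p^c}Y'|$ elements killed by $p^c$ if $c\geq b$, and none if $c<b$. Thus two corresponding cosets have the same number of elements of each order, and so they are isomorphic as $\Gamma_a$-sets. We choose such an isomorphism for one coset in each $\Gamma$-orbit and extend by equivariance. This gives the permutation.
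\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that a prime $p$ is invertible in $\KK$. By Lemma~\ref{pair} and \eqref{pinched}, the monoids $S(T_p,H_p)$ and $S(T_p,H_p')$ are not isomorphic but have isomorphic algebras over $\KK$. So $(ii)$ implies $(i)$.

Assume now $(i)$, and let $\KK[S]\simeq\KK[S']$. By Lemma~\ref{fine}, $S'$ is fine. We take $\varphi$ as in Proposition~\ref{graded}, we take $\theta$ and $c$ as in Proposition~\ref{diagonal}, and we keep the notation of Section~\ref{sec3}. For $m\in\ZZ^n$ put
$$S_m=\{u\in U\mid u+m\in S\}\quad\mbox{and}\quad S'_m=\{u\in U'\mid u+m\in S'\}\,.$$
Let $W_m\subset C$ be the $R$-span of $\varphi(\KK[S_m])$. By Proposition~\ref{diagonal}, $S_m$ is empty if and only if $S'_m$ is empty. Hence $L=L'$. The same proposition gives
\begin{equation}\label{fibre}
c(m)W_m=R\{S'_m\}\quad\mbox{for all }m\in P\,.
\end{equation}

\smallskip
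\emph{Step 1. An isomorphism $M\to M'$.} By Lemma~\ref{units}$(ii)$ and $(iii)$, applied to $\varphi$ and to $\varphi^{-1}$, we have $\varphi(\KK[T])=\KK[T']$, and there are an isomorphism $\sigma\colon U\to U'$ and a homomorphism $\gamma\colon U\to\KK[T']^\times$ with
$$\varphi(\chi^u)=\gamma(u)\chi^{\sigma(u)}\quad\mbox{and}\quad\gamma(T)\subset\KK^\times\,.$$
By Lemma~\ref{dlog} and since $T'\cap Z=0$, the element $\ell(\gamma(u))$ is the class of a unique $t(u)\in T'$. The homomorphism $t$ vanishes on $T$, so $\sigma+t$ is again an isomorphism. Replacing $\sigma$ by $\sigma+t$ and $\gamma(u)$ by $\gamma(u)\chi^{-t(u)}$, we may assume that
$$\ell(\varphi(\chi^u))=\sigma(u)+Z\quad\mbox{for all }u\in U\,.$$
Since $L$ is free, $\ell\circ c$ lifts to a homomorphism $\tau\colon L\to U'$. We define a group isomorphism
$$\psi\colon U\oplus L\to U'\oplus L,\qquad u+m\mapsto\sigma(u)+\tau(m)+m\,.$$
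To prove that $\psi(S)=S'$, we fix $m\in P$ with $S_m\neq\emptyset$ and show that
\begin{equation}\label{goal}
\sigma(S_m)+\tau(m)=S'_m\,.
\end{equation}

\smallskip
\emph{Step 2. Reduction to a homogeneous unit.} Let $H=\{h\in U'\mid h+S'_m\subset S'_m\}$. This is a submonoid containing $Z$, so it is a subgroup. We grade $C$ by the finite group $U'/(T'+Z)$. Both $W_m$ and $R\{S'_m\}$ are graded submodules. Hence every homogeneous component $c'$ of $c(m)$ satisfies $c'W_m\subset R\{S'_m\}$. By \eqref{fibre} and \eqref{support}, this gives $c'c(m)^{-1}\in R\{H\}$. So $c(m)R\{H\}$ is a graded $R\{H\}$-module.

Let $H_0=H\cap(T'+Z)$. The module $c(m)R\{H\}$ is free of rank $[H:H_0]$ over $R\{H_0\}$, and its graded pieces are free over $R\{H_0\}$ by Lemma~\ref{semilocal}. Let $N$ be a non-zero piece. As $h$ runs over representatives of $H/H_0$, the modules $\chi^hN$ are distinct pieces, all isomorphic to $N$. Counting ranks, we see that $N$ has rank one and that there are no other non-zero pieces. So a generator $c_0$ of $N$ generates $c(m)R\{H\}$ over $R\{H\}$.

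Thus $c_0$ is a homogeneous unit of $C$ with $c(m)c_0^{-1}\in R\{H\}^\times$. It follows that $c_0W_m=R\{S'_m\}$. Let $w\in U'$ represent $\ell(c_0)$. By Lemma~\ref{dlog} we have $\tau(m)-w\in H$, so \eqref{goal} is equivalent to $\sigma(S_m)+w=S'_m$.

\smallskip
\emph{Step 3. Comparison of the graded pieces.} Let $u\in S_m$ and put $E=\{t\in T\mid u+t\in S_m\}$. As $qU\subset S^\times$, the graded piece of $W_m$ that contains $\varphi(\chi^u)$ is spanned over $R$ by the $\varphi(\chi^{u+t+z})$ with $t\in E$ and $z\in qU$. For such $z$ we have $\chi^{\sigma(z)}\in R^\times$ and
$$\gamma(z)\in\KK[S'^\times]\cap\KK[T']=\varphi(\KK[S^\times\cap T])\,.$$
The set $E$ is stable under $S^\times\cap T$, and $\gamma(T)\subset\KK^\times$. So this piece equals $\varphi(\chi^u)R\{\sigma(E)+Z\}$.

Put $g=c_0\varphi(\chi^u)$. We obtain
$$gR\{\sigma(E)+Z\}=R\{Y\},$$
where $Y$ is the intersection of $S'_m$ with the coset of $T'+Z$ that supports $g$. By \eqref{support}, every $v\in\supp(g)$ satisfies $v+\sigma(E)+Z\subset Y$. Equality holds, because the two modules above have the same rank over $R$. The set of all $v\in U'$ with $v+\sigma(E)+Z=Y$ is a coset of a subgroup containing $Z$. By Lemma~\ref{dlog}, it contains the representative $w+\sigma(u)$ of $\ell(g)$. In other words,
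$$\sigma(u+E+qU)+w=Y\,.$$
As $u$ varies, the sets $u+E+qU$ cover $S_m$. The corresponding sets $Y$ cover $S'_m$, since $c_0W_m=R\{S'_m\}$. Hence $\sigma(S_m)+w=S'_m$, and $\psi$ restricts to an isomorphism $S\to S'$.
\end{proof}

We finish by showing that Theorem~\ref{main} has no local analogue. As in \cite{Dad71}, we combine two primes crosswise.

\begin{theorem}\label{local}
There are fine monoids $S$ and $S'$ such that $A[S]\simeq A[S']$ for every commutative ring $A$ in which $2$ or $3$ is invertible, while $\ZZ[S]\not\simeq\ZZ[S']$. In particular, $S$ and $S'$ have isomorphic algebras over every local ring.
\end{theorem}

\begin{proof}
With the notation of Lemma~\ref{pair}, let $T=T_2\oplus T_3$ and
\begin{align*}
S&=S(T,H_2\oplus H_3)\oplus S(T,H_2'\oplus H_3'),\\
S'&=S(T,H_2'\oplus H_3)\oplus S(T,H_2\oplus H_3')\,.
\end{align*}
We apply Lemma~\ref{pair}$(i)$ and \eqref{pinched}. If $2$ is invertible in $A$, the algebras of the first and second summands of $S$ are isomorphic to those of the first and second summands of $S'$. If $3$ is invertible, they are isomorphic to those of the second and first summands of $S'$. In both cases $A[S]\simeq A[S']$. In a local ring, one of $2$ and $3$ is invertible.

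Recall that a face of a monoid is a submonoid that contains $m$ and $m'$ whenever it contains $m+m'$. The only faces of $S(T,H)$ are $H$ and $S(T,H)$. So a sum $S_1\oplus S_2$ of two such monoids has exactly two faces other than its unit group and itself, namely $S_1\oplus S_2^\times$ and $S_1^\times\oplus S_2$. The four summands above have isomorphic unit groups. Hence, up to a common factor in each coordinate, the invariants $(\iota_2,\iota_3)$ of these two faces are $(2,3)$ and $(4,9)$ for $S$, and $(4,3)$ and $(2,9)$ for $S'$. Therefore $S\not\simeq S'$, and Theorem~\ref{main} gives $\ZZ[S]\not\simeq\ZZ[S']$.
\end{proof}

\end{document}
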